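\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}

\begin{document}

\title{Jones Polynomial Coefficients and the Inadequacy of Almost Alternating Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinitely many hyperbolic knots which are almost alternating but have no $A$-adequate or $B$-adequate diagram, answering a question of Dasbach and Lowrance. The proof reads the cycle rank and the short cycles of a state graph from the outer coefficients of the Jones polynomial. The same computation shows that $11n_{118}$ is not almost alternating, which completes the list of almost alternating prime knots with at most eleven crossings.
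\end{abstract}

\section{Introduction}

Two of the most studied generalizations of alternating knots are the semi-adequate knots of Lickorish and Thistlethwaite \cite{LT} and the almost alternating knots of Adams et al.\ \cite{almost}. Their quantum invariants behave much alike. In both classes the Jones polynomial is nontrivial, one of its extreme coefficients is $\pm1$, and one of the extreme Khovanov homology groups is $\mathbb{Z}$ \cite{LT,stoimenow,DL18,LS,DL20}. There are semi-adequate knots which are not almost alternating, such as the $(3,7)$ torus knot. In the introduction of \cite{DL20}, Dasbach and Lowrance ask about the other direction: does there exist an almost alternating link which is \textit{inadequate}, that is, not semi-adequate?

The first candidate in the knot tables is the subject of an older problem. In 1992, Adams et al.\ showed that all but three of the non-alternating prime knots with at most eleven crossings are almost alternating \cite{almost}. Goda, Hirasawa, and Yamamoto found an almost alternating diagram for one of the three \cite{GHY}, and Dasbach and Lowrance proved that $11n_{95}$ has none \cite{DL18}. This left the knot $11n_{118}$, which Stoimenow had shown to be inadequate.

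We settle both problems. For an odd number $k$, let $K_k$ be the knot whose Tait graph is the triangular prism, with one edge between the two triangles serving as the dealternator and each of the other eight edges subdivided into $k$ edges. Our conventions are given in Section \ref{def}.

\begin{theorem}\label{main}
For every odd $k\geq 7$, the knot $K_k$ is almost alternating and inadequate. These knots are distinct, and all but finitely many are hyperbolic.
\end{theorem}

The prism is only a convenient choice. Theorem \ref{generic} gives inadequate almost alternating knots for generic subdivisions of a large class of plane graphs.

For the second problem, write the Jones polynomial of a knot $K$ as $V_K=\alpha t^m+\cdots+\omega t^M$, in increasing powers of $t$ and with $\alpha,\omega\neq0$. Let $\sigma(K)$ be the signature, normalized so that the trefoil with $V=t+t^3-t^4$ has $\sigma=-2$. Define $\rho(K)$ by the conditions
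\begin{equation}\label{rho}
\rho(K)\in\Big\{-m-\tfrac32\sigma(K),\ -m-\tfrac32\sigma(K)+3\Big\},\qquad (-1)^{\rho(K)}\alpha>0.
\end{equation}

\begin{theorem}\label{rank theorem}
Let $K$ be a prime almost alternating knot with $\lvert\omega\rvert\geq2$. Then $K$ has an almost alternating diagram with a Tait graph of cycle rank $\rho(K)$. If $K$ is inadequate, then $\rho(K)\geq4$.
\end{theorem}

The hyperbolic knots of Theorem \ref{main} have $\rho=4$, so the bound is sharp. One mirror image of $11n_{118}$ has $\omega=2$ and $\rho=3$, which gives the following.

\begin{corollary}\label{eleven}
The knot $11n_{118}$ is not almost alternating, and its Turaev genus is at least two. Hence $11n_{95}$ and $11n_{118}$ are exactly the prime knots with at most eleven crossings which are neither alternating nor almost alternating.
\end{corollary}

Our starting point is the method which Will \cite{will} used for alternating surface links, following Dasbach and Lin \cite{d-l}, Stoimenow \cite{stoimenow}, and Futer, Kalfagianni, and Purcell \cite{FKP08}. One sorts the states according to which surgeries merge or split loops, and collapses each class of parallel edges by a binomial cancellation. The outer coefficients then count small configurations in the state graph, and so they constrain a diagram that one has not seen. Will uses three coefficients at each end to bound the twist number. We need a number of coefficients which grows with $k$, and we use them to force the state graph of any $A$-adequate diagram of $K_k$ to be that of an alternating knot.

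Several of the individual coefficients below are known. The first two are computed in \cite{d-l,stoimenow} for semi-adequate diagrams and in \cite{DL18,LS} for almost alternating ones, and Sazdanovi\'c and Scofield \cite{SS} compute the coefficients up to the girth of the state graph. For a checkerboard state, the expansion in Proposition \ref{expansion} is the classical flow expansion of the Potts model. The obstruction of \cite{DL18} requires both extreme coefficients to differ from $\pm1$, so it does not apply to $11n_{118}$.

\subsection{Organization of the paper}
Section \ref{def} fixes notation and lists the results we quote. In Section \ref{comp} we expand the Jones polynomial over the bridgeless subgraphs of a state graph and compute its lowest terms. In Section \ref{proofs} we use these terms to determine the cycle rank of a state graph, and we prove the results stated above.

\section{Definitions}\label{def}

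Throughout, $D$ is a knot diagram on $S^2$ with $c$ crossings, of which $c_-(D)$ are negative, and with writhe $w$. A \textit{state} $S$ is a choice of the $A$- or $B$-resolution at each crossing. It consists of $\lvert S\rvert$ disjoint loops, together with one surgery arc for each crossing. The \textit{state graph} of $S$ has the loops as vertices and the arcs as edges. It is connected, and its \textit{cycle rank} is $r=c-\lvert S\rvert+1$. We write $E$ for its set of edges.

An edge joining a vertex to itself is a \textit{self-edge}, and edges joining the same two distinct vertices are \textit{parallel}. A graph is \textit{simple} if it has no self-edges or parallel edges. Cycles are embedded. A graph is \textit{$2$-connected} if it is connected, has at least two edges, and any two edges lie on a common cycle. For $F\subset E$, we let $\nul(F)$ be the first Betti number of the subgraph formed by $F$, and we put $\rk(F)=\lvert F\rvert-\nul(F)$. Neither number decreases when edges are added. A \textit{bridge} of $F$ is an edge of $F$ lying on no cycle in $F$.

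\begin{definition}
Fix a state $S$. Put $\epsilon_e=1$ if $e$ is $A$-resolved and $\epsilon_e=-1$ if $e$ is $B$-resolved. For $F\subset E$, let $S_F$ be the state obtained by surgery along the arcs in $F$, and set
\begin{equation}
\ell(F)=\sum_{e\in F}\epsilon_e,\qquad \nu(F)=\frac{\lvert S_F\rvert+\lvert F\rvert-\lvert S\rvert}{2},\qquad n=\frac{\ell(E)-w}{2}.
\end{equation}
\end{definition}

With $\delta=-A^2-A^{-2}$ and $t=A^{-4}$, the Kauffman bracket and the Jones polynomial are
\begin{equation}\label{bracket}
\langle D\rangle=\sum_{F\subset E}A^{\ell(E)-2\ell(F)}\,\delta^{\lvert S_F\rvert-1},\qquad V_K=(-A^3)^{-w}\langle D\rangle .
\end{equation}
We also use the variables
\[
u=-t,\qquad q=\delta^2=t^{-1}+2+t .
\]
The \textit{order} of a Laurent polynomial is its lowest exponent of $t$, and $O(t^j)$ stands for terms of order at least $j$.

The state graph of the all-$A$ state is denoted $\mathbb{G}_A$. For this state, $n=c_-(D)$. The diagram is \textit{$A$-adequate} if $\mathbb{G}_A$ has no self-edges, and \textit{$B$-adequate} if its mirror image is $A$-adequate. A knot is \textit{semi-adequate} if it has a diagram of one of these two kinds. A reduced alternating diagram is of both kinds.

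\begin{definition}
A diagram $D$ is \textit{almost alternating} if it becomes alternating when one crossing $d$, the \textit{dealternator}, is changed. A knot is \textit{almost alternating} if it has such a diagram and is not alternating.

Let $\mathbb{H}$ be the graph of the state which is $B$-resolved at $d$ and $A$-resolved elsewhere. This is a \textit{checkerboard state}: its loops bound the regions of one color, and $\mathbb{H}$ is a Tait graph of $D$. For this state, $n=c_-(D)-1$. The other Tait graph is the planar dual $\mathbb{H}^*$. We let $\kappa$ and $\kappa^*$ be the numbers of vertices adjacent to both ends of $d$ in $\mathbb{H}$ and in $\mathbb{H}^*$, respectively.
\end{definition}

The plane graph $\mathbb{H}$ and the edge $d$ determine $D$. Taking the mirror image exchanges $\mathbb{H}$ with $\mathbb{H}^*$ and $t$ with $t^{-1}$.

\begin{definition}\label{examples}
Let $\Gamma$ be a connected plane graph with a marked edge $d$, and let $p$ assign a positive integer $p_e$ to each edge $e\neq d$. We write $D(\Gamma,p)$ for the almost alternating diagram whose graph $\mathbb{H}$ is obtained from $\Gamma$ by subdividing each $e\neq d$ into $p_e$ edges.

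When $\Gamma$ is the triangular prism, $d$ joins the two triangles, and every $p_e$ equals the odd number $k$, we call the resulting knot $K_k$.
\end{definition}

To see that $K_k$ is a knot, note that the number of components depends only on the parities of the $p_e$. The alternating link whose Tait graph is the prism has determinant $75$, the number of spanning trees. Since this is odd, there is one component.

We will quote the following results.

\begin{enumerate}
\item[(R1)] (Thistlethwaite \cite{thistlethwaite}) An $A$-adequate diagram has the fewest negative crossings among all diagrams of its knot.

\item[(R2)] (Dasbach and Lowrance \cite{DL20}) Every almost alternating knot has an almost alternating diagram in which $\kappa=0$ or $\kappa^*=0$, and in which $d$ is neither a self-edge nor parallel to another edge in either $\mathbb{H}$ or $\mathbb{H}^*$.

\item[(R3)] (Traczyk \cite{traczyk}) If $D$ is a reduced alternating diagram of $K$ and $\mathbb{G}_A$ has cycle rank $r$, then $\sigma(K)=c_-(D)-r$. We also use the classical fact that changing a positive crossing to a negative one increases the signature by $0$ or $2$.

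\item[(R4)] (Lickorish and Thistlethwaite \cite{LT}) The closure of a sum of rational tangles is semi-adequate.

\item[(R5)] (Kim \cite{kim}) An inadequate knot of Turaev genus one is almost alternating.

\item[(R6)] (Adams \cite{adams86}; see also Theorem 2.1 in \cite{adams17}) Start with a reduced alternating diagram of a prime knot which is not a closed $2$-braid. Add vertical circles bounding disjoint twice-punctured disks. Suppose that each circle passes through two distinct regions which share no edge, and that no pair of regions is used twice. Then the resulting link is hyperbolic.
\end{enumerate}

\section{Computation of coefficients}\label{comp}

We begin by rewriting \eqref{bracket} so that only subgraphs without bridges contribute. For a state $S$, let
\begin{equation}\label{P product}
P=\sum_{F\subset E}q^{\nu(F)}\prod_{e\in F}u^{\epsilon_e}\prod_{e\notin F}(1-u^{\epsilon_e}).
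\end{equation}
Multiplying out the last product gives
\begin{equation}\label{P flow}
P=\sum_{F\subset E}u^{\ell(F)}\varphi(F),\qquad\text{where}\quad \varphi(F)=\sum_{F'\subset F}(-1)^{\lvert F\setminus F'\rvert}q^{\nu(F')}.
\end{equation}
We call $u^{\ell(F)}\varphi(F)$ the \textit{contribution} of $F$. The empty set contributes $1$.

\begin{proposition}\label{expansion}
For any state $S$ of a diagram of $K$,
\begin{equation}\label{jones}
V_K=(-1)^r\,t^{(r-3n)/2}\,(1+t)^{-r}\,P .
\end{equation}
Moreover, the following hold for $F\subset E$.
\begin{enumerate}
\item[(a)] We have $0\leq\nu(F)\leq\nul(F)$, and $\nu(F)=0$ exactly when $F$ is a forest. Deleting a bridge of $F$ does not change $\nu(F)$.
\item[(b)] If $F$ has a bridge, then $\varphi(F)=0$. If $F$ is a cycle, then $\varphi(F)=q-1$.
\item[(c)] The contribution of $F$ has order at least $\ell(F)-\nul(F)$. This number is $\rk(F)$ minus twice the number of $B$-resolved edges in $F$.
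\item[(d)] Suppose that $F$ has no bridge, and that either $S$ is a checkerboard state or $F$ consists of parallel edges. Then $\varphi(F)$ is monic of degree $\nul(F)$ in $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\epsilon=\pm1$ we have
\[
u^{\epsilon}=(-A^3)^{-\epsilon}A^{-\epsilon},\qquad 1-u^{\epsilon}=(-A^3)^{-\epsilon}A^{\epsilon}\delta .
\]
In the term of \eqref{P product} indexed by $F$, the exponent of $\delta$ is then $2\nu(F)+c-\lvert F\rvert=r+\lvert S_F\rvert-1$. Comparing with \eqref{bracket}, we find $P=(-A^3)^{-\ell(E)}\delta^{r}\langle D\rangle$. Hence $V_K=A^{6n}\delta^{-r}P$, and \eqref{jones} follows from $\delta=-A^2(1+t)$.

On the sphere, a surgery either merges two loops or splits one loop in two. A merge preserves $\nu$, and a split increases it by one. An edge joining different components of the subgraph built so far produces a merge. Thus $0\leq \nu\leq\nul$, and bridges do not affect $\nu$. When all but one edge of a cycle have been surgered, the loops at its vertices have become a single loop, so the last edge produces a split. A cycle therefore has $\nu=1$, and any set containing it has $\nu\geq1$. This proves (a).

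If $e$ is a bridge of $F$, then the terms of $\varphi(F)$ indexed by $F'$ and $F'\cup\{e\}$ cancel for each $F'\subset F\setminus\{e\}$. If $F$ is a cycle, then all of its proper subsets are forests. This proves (b). Part (c) holds because $\varphi(F)$ has degree at most $\nul(F)$ in $q$.

For a checkerboard state, the loops of $S_{F'}$ bound a regular neighborhood in $S^2$ of the spanning subgraph with edges $F'$. There are $\lvert S\rvert-\lvert F'\rvert+2\nul(F')$ of them, so $\nu(F')=\nul(F')$. For any state, $j\geq1$ parallel arcs lie in the annulus between two loops, and surgery along them replaces these two loops by $j$ loops. Again $\nu=j-1=\nul$. Since every proper subset of a bridgeless set has smaller nullity, (d) follows.
\end{proof}

We first apply this to the all-$A$ state. The \textit{girth} of a graph is the length of its shortest cycle.

\begin{proposition}\label{adequate coeff}
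Let $D$ be $A$-adequate, and let $c'$ be the number of classes of parallel edges in $\mathbb{G}_A$. Then, for the all-$A$ state,
\begin{equation}\label{second}
P=1+(c-c')\,t+O(t^2).
\end{equation}
If $\mathbb{G}_A$ is simple and has finite girth $g$, then
\begin{equation}\label{cycles}
P=1+(q-1)\sum_{C}u^{\lvert C\rvert}+O\big(t^{\lceil 3g/2\rceil-2}\big),
\end{equation}
where $C$ runs over the cycles of $\mathbb{G}_A$. In that case $P-1$ has order exactly $g-1$.
\end{proposition}

\begin{proof}
Every edge is $A$-resolved, so the contribution of $F$ has order at least $\rk(F)$. As there are no self-edges, only the empty set has rank zero. A bridgeless set of rank one consists of $j\geq2$ parallel edges, and by Proposition \ref{expansion}(d) it contributes $(-1)^jt+O(t^2)$. A class of $h$ parallel edges therefore adds $\sum_{j\geq2}(-1)^j\binom hj=h-1$ to the coefficient of $t$. This gives \eqref{second}.

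Now let $\mathbb{G}_A$ be simple. A nonempty bridgeless set $F$ which is not a cycle contains either two cycles with at most one common vertex, or a theta graph. Two such cycles have at least $2g$ edges. The three cycles of a theta graph cover each edge twice, so it has at least $3g/2$ edges. Either subgraph has nullity two, and hence $\rk(F)\geq 3g/2-2$. This gives \eqref{cycles}. Finally, $\lceil3g/2\rceil-2\geq g$ for $g\geq3$, while the shortest cycles all contribute the same term, of order $g-1$.
\end{proof}

In particular, $\alpha=\pm1$ for a knot with an $A$-adequate diagram, and $\omega=\pm1$ for a knot with a $B$-adequate diagram. For almost alternating diagrams we recover the formula of Dasbach and Lowrance \cite{DL18}.

\begin{proposition}\label{aa coeff}
Let $D$ be almost alternating. Suppose that $\mathbb{H}$ has no self-edges and that $d$ is parallel to no other edge of $\mathbb{H}$. Then, for the state with graph $\mathbb{H}$,
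\[
P=1-\kappa+O(t).
\]
If $\mathbb{H}^*$ satisfies the same hypotheses and $\kappa^*\neq1$, then $\omega=\pm(1-\kappa^*)$.
\end{proposition}

\begin{proof}
A nonempty set which does not contain $d$ contributes $O(t)$. A bridgeless set $F$ containing $d$ contains a cycle through $d$ with at least three vertices. So $\rk(F)\geq2$, and its contribution has order at least $\rk(F)-2$. If $\rk(F)=2$, then $F$ consists of $d$, of $i\geq1$ edges from one end of $d$ to a third vertex $z$, and of $j\geq1$ edges from the other end to $z$. Here $\ell(F)=\nul(F)=i+j-1$, so the constant term of the contribution is $(-1)^{i+j-1}$. If $z$ is joined to the two ends of $d$ by $h$ and $h'$ edges, these terms add up to
\[
\sum_{i=1}^{h}\sum_{j=1}^{h'}\binom hi\binom{h'}j(-1)^{i+j-1}=-1.
\]
There are $\kappa$ choices of $z$. The last statement follows by applying this formula and \eqref{jones} to the mirror image.
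\end{proof}

\section{Bounds on the cycle rank}\label{proofs}

To show that a knot has no $A$-adequate diagram, we must control diagrams with any number of crossings. The next proposition fixes the cycle rank of all such diagrams at once.

\begin{proposition}\label{compare}
Let $D$ be an almost alternating diagram of $K$ such that $\mathbb{H}$ is simple and every cycle through $d$ has at least five edges. Let $r$ and $P$ refer to $\mathbb{H}$. Suppose that $K$ has an $A$-adequate diagram $D_1$, and let $r_1$ and $P_1$ refer to its all-$A$ state. Then $\mathbb{G}_A(D_1)$ is simple, $r_1=r$, and $P_1=P$.
\end{proposition}

\begin{proof}
A nonempty bridgeless set in $\mathbb{H}$ has rank at least two, and rank at least four if it contains $d$. So $P=1+O(t^2)$. By \eqref{second}, $P_1=1+st+O(t^2)$, where $s\geq0$ vanishes only if $\mathbb{G}_A(D_1)$ is simple.

Put $n=c_-(D)-1$ and $n_1=c_-(D_1)$. We compare the two expressions \eqref{jones} for $V_K$. The lowest exponent, the lowest coefficient, and the next coefficient give
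\[
r_1-r=3(n_1-n),\qquad r_1\equiv r \pmod 2,\qquad r_1-s=r .
\]
By the first two, $n_1-n$ is even. By (R1) it is at most one, so $r_1\leq r$. The third now forces $s=0$ and $r_1=r$. Then $n_1=n$, and so $P_1=P$.
\end{proof}

We also need a standard observation. Recall that each block of a graph without self-edges is either a bridge or a maximal $2$-connected subgraph. We call blocks of the second kind \textit{cyclic}.

\begin{proposition}\label{one block}
If $D$ is an $A$-adequate diagram of $K$ and $\mathbb{G}_A$ has exactly one cyclic block, then $K$ is alternating.
\end{proposition}

\begin{proof}
The bridges of $\mathbb{G}_A$ form trees attached to the cyclic block. A leaf is a loop meeting a single surgery arc, which is a kink of $D$. Removing the kink deletes the leaf and its edge. We may therefore assume that $\mathbb{G}_A$ is $2$-connected. A loop with surgery arcs on both of its sides would be a cut vertex, since these arcs lead to other loops. So along every loop, consecutive arcs lie on the same side. This says that every edge of $D$ runs from an overcrossing to an undercrossing.
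\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The edge $d$ is the only edge common to the two square faces of the prism which contain it. Each of the other three faces is adjacent to both of these. So $\kappa^*=3$, and Proposition \ref{aa coeff} gives $\omega=\pm2$. It follows that $K_k$ has no $B$-adequate diagram. In particular it is not alternating, and hence it is almost alternating.

The graph $\mathbb{H}$ has cycle rank $4$, and its bridgeless sets correspond to the bridgeless subgraphs of the prism. A bridgeless subgraph which is neither empty nor a cycle has at least six edges, because the prism is simple and does not contain two triangles with a common edge. The nonempty bridgeless subgraphs with at most four edges besides $d$ are therefore the following nine cycles.
\begin{center}
\begin{tabular}{lcc}
cycles & number & $\ell$\\ \hline
squares through $d$ & $2$ & $3k-1$\\
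triangles & $2$ & $3k$\\
pentagons through $d$ & $4$ & $4k-1$\\
square missing $d$ & $1$ & $4k$
\end{tabular}
\end{center}
Every other nonempty bridgeless set has $\ell\geq5k-1$ and nullity at most $4$. Its contribution has order at least $5k-5\geq4k$. Thus
\begin{equation}\label{prism}
P=1+(q-1)\big(2u^{3k-1}+2u^{3k}+4u^{4k-1}+u^{4k}\big)+O(t^{4k}).
\end{equation}
In particular $P-1$ has order $3k-2$, so by \eqref{jones} the knots $K_k$ are distinct.

Suppose that $K_k$ has an $A$-adequate diagram. By Proposition \ref{compare}, its graph $\mathbb{G}_A$ is simple, has cycle rank $4$, and has the same polynomial $P$. By Proposition \ref{adequate coeff} its girth is $g=3k-1$. Since $k\geq7$, we have $3g/2-2=(9k-7)/2\geq4k$. We may then compare \eqref{cycles} with \eqref{prism} and divide by $q-1=t^{-1}(1+t+t^2)$ to get
\[
\sum_Cu^{\lvert C\rvert}=2u^{3k-1}+2u^{3k}+4u^{4k-1}+u^{4k}+O(t^{4k+1}).
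\]
So $\mathbb{G}_A$ has at least nine cycles.

Every cycle lies in a single block. A block of cycle rank $j$ has at most $2^j-1$ cycles, since distinct cycles give distinct nonzero classes in its homology with $\mathbb{Z}/2$ coefficients. If the cycle rank $4$ were divided among two or more blocks, there would be at most $7+1=8$ cycles. Hence there is only one cyclic block. By Proposition \ref{one block}, $K_k$ is alternating, which is a contradiction. We conclude that $K_k$ is inadequate.

For hyperbolicity, encircle each of the eight twist regions with a vertical circle. Full twists along these circles preserve the link exterior. They can be used to replace the $k$ crossings in each region by a single crossing of the opposite handedness. All nine crossings then have the same type as $d$, so we obtain a reduced alternating diagram whose Tait graph is the prism. Its knot is prime and is not a closed $2$-braid. Each added circle passes through the two faces adjacent to one edge of the prism. These regions have the same color, and different edges give different pairs. By (R6), the augmented link is hyperbolic. The exterior of $K_k$ is obtained by filling the eight circles along slopes which tend to infinity with $k$. By Thurston's hyperbolic Dehn surgery theorem \cite{thurston}, it is hyperbolic for large $k$.
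\end{proof}

For other plane graphs, counting cycles may not be enough to rule out several blocks. We can instead let the lengths of the twist regions vary.

\begin{theorem}\label{generic}
Let $\Gamma$ be a plane graph with an edge $d$ such that $\Gamma$ and the contraction $\Gamma/d$ are $2$-connected. There is a finite union of affine hyperplanes such that, if $p$ lies outside it and $D(\Gamma,p)$ represents a knot $K$, then $K$ is alternating or has no $A$-adequate diagram.

Suppose also that the two faces at $d$ share no other edge, and that at least three faces are adjacent to both. Then every such $K$ is almost alternating and inadequate.
\end{theorem}

\begin{proof}
We may assume that every $p_e\geq4$, so that Proposition \ref{compare} applies. Suppose that $K$ is not alternating and has an $A$-adequate diagram. Its graph $\mathbb{G}_A$ has the same cycle rank $r$ as $\Gamma$, and by Proposition \ref{one block} it has at least two cyclic blocks.

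Divide the edges of $\mathbb{G}_A$ which are not bridges into \textit{series classes}, where two edges are in the same class if they lie on the same cycles. Contract every bridge, and all but one edge of each class. The resulting graph $\Gamma'$ has cycle rank $r$ and fewer than $2^r$ edges. Let $p'_b$ be the size of the class $b$. If a set $F$ contains only part of a class, then the edges in that part are bridges of $F$. So $\nu(F)$ depends only on the set $B$ of classes wholly contained in $F$, and \eqref{P product} becomes
\begin{equation}\label{branches}
P_1=\sum_{B\subset E(\Gamma')}q^{\nu(B)}\prod_{b\in B}u^{p'_b}\prod_{b\notin B}\big(1-u^{p'_b}\big).
\end{equation}
The polynomial $P$ of $\mathbb{H}$ has the same form, with the graph $\Gamma$, the exponents $p_e$, and the exponent $-1$ for $d$. Since $0\leq\nu\leq r$, there are only finitely many possibilities for $\Gamma'$ together with the function $\nu$. Fix one of them.

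Substitute $q=2-u-u^{-1}$ and expand $P-P_1$ as a sum of powers of $u$ with constant coefficients. The exponents come from a finite list of affine functions of $(p,p')$. Given a solution of $P=P_1$, record which of these functions agree at it. These equalities define a real affine subspace $W$ containing the solution, on which $P=P_1$ for all $u>0$. Only finitely many subspaces $W$ arise. It therefore suffices to show that none of them projects onto the whole space of vectors $p$.

If one does, then it contains the graph of an affine map $p'=Lp+p'_0$, with $L$ linear. Replace $p$ by $p/s$, put $u=\exp(-s)$, and let $s\to0$. Then $q\to0$, so by Proposition \ref{expansion}(a) only forests survive. The factor $1-u^{-1}$ also tends to zero, so the surviving forests of $\Gamma$ contain $d$ and correspond to forests of $\Gamma/d$. We obtain $f_{\Gamma/d}(p)=f_{\Gamma'}(Lp)$ for all real $p$, where
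\[
f_G(x)=\sum_{\text{forests }T\subset G}\ \prod_{e\in T}\exp(-x_e)\prod_{e\notin T}\big(1-\exp(-x_e)\big).
\]
Both graphs have cycle rank $r$. Taking the Taylor terms of degree $r$ at $p=0$ gives
\[
\Psi_{\Gamma/d}(p)=\Psi_{\Gamma'}(Lp),\qquad\text{where}\quad\Psi_G(x)=\sum_{\text{spanning trees }T\subset G}\ \prod_{e\notin T}x_e .
\]
The right side is a product of at least two homogeneous polynomials of positive degree, one for each cyclic block of $\mathbb{G}_A$. On the left side, every variable occurs with degree exactly one. A factorization would therefore divide the edges of $\Gamma/d$ into two nonempty sets, in which the two parts of a spanning tree can be chosen independently. The cycle matroid of $\Gamma/d$ would be a direct sum, contradicting $2$-connectedness.

This proves the first statement. Under the additional hypotheses $\kappa^*\geq3$, so $\lvert\omega\rvert\geq2$ by Proposition \ref{aa coeff}. Then $K$ is not alternating and has no $B$-adequate diagram.
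\end{proof}

We now turn to the opposite problem, in which the unknown diagram is the almost alternating one. Here the signature takes the place of (R1).

\begin{proof}[Proof of Theorem \ref{rank theorem}]
Take a diagram $D$ as in (R2). The blocks of $\mathbb{H}$, with each self-edge counted as a block, express $K$ as a connected sum. Those not containing $d$ give alternating summands. Since $K$ is prime and not alternating, the block containing $d$ is by itself the graph of a diagram of $K$. Passing to this block preserves the conditions of (R2). We may thus assume that $\mathbb{H}$ and $\mathbb{H}^*$ are $2$-connected.

Because $\lvert\omega\rvert\geq2$, Proposition \ref{aa coeff} shows that
\begin{equation}\label{kappa}
\kappa^*\neq0\quad\text{and}\quad\kappa^*\neq2 .
\end{equation}
Hence $\kappa=0$ and $P=1+O(t)$. With $r$ the cycle rank of $\mathbb{H}$ and $n=c_-(D)-1$, equation \eqref{jones} gives
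\begin{equation}\label{lowest}
2m=r-3n,\qquad\alpha=(-1)^r .
\end{equation}

Changing $d$ produces a reduced alternating diagram whose graph $\mathbb{G}_A$ is $\mathbb{H}$. If $d$ is negative in $D$, this diagram has $n$ negative crossings and signature $n-r$. If $d$ is positive, it has $n+2$ negative crossings and signature $n+2-r$. In both cases (R3) yields
\[
\sigma(K)=n-r+2\eta\qquad\text{for some }\eta\in\{0,1\}.
\]
Eliminating $n$ from \eqref{lowest}, we get $r=-m-\frac32\sigma(K)+3\eta$. Together with $\alpha=(-1)^r$ and \eqref{rho}, this says that $r=\rho(K)$.

Now suppose that $r\leq3$. Then $\mathbb{H}^*$ has $r+1\leq4$ vertices, so $\kappa^*\leq2$. By \eqref{kappa}, $\kappa^*=1$. Let $x$ and $y$ be the ends of $d$ in $\mathbb{H}^*$, and let $z$ be their common neighbor. If there is no other vertex, then $\mathbb{H}^*$ is a triangle with multiple edges, and $D$ is a pretzel diagram.

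Otherwise there is a fourth vertex $z'$. It has at least two neighbors, and it is not adjacent to both $x$ and $y$. After exchanging $x$ and $y$ if necessary, its neighbors are exactly $x$ and $z$. Then $\mathbb{H}^*$ consists of three pieces joined in a ring at the vertices $x$, $z'$, and $z$:
\begin{enumerate}
\item the parallel edges from $x$ to $z'$;
\item the parallel edges from $z'$ to $z$;
\item the parallel edges from $z$ to $y$, followed in series by $d$, together with the edges from $z$ to $x$ in parallel.
\end{enumerate}
The first two pieces are twist regions. The third is built from a twist region by adding one crossing at a time in series or in parallel, so it is a rational tangle.

In either case $K$ is the closure of a sum of three rational tangles. By (R4), it is semi-adequate.
\end{proof}

The calculation of $r$ in this proof applies equally to the diagram of Definition \ref{examples}, so $\rho(K_k)=4$. It remains to insert the known invariants of $11n_{118}$.

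\begin{proof}[Proof of Corollary \ref{eleven}]
All of the properties in question are preserved by taking mirror images. By the knot tables \cite{knotinfo}, one mirror image $K$ of the prime knot $11n_{118}$ has $\sigma(K)=4$ and
\[
V_K=-t^{-9}+2t^{-8}-3t^{-7}+4t^{-6}-4t^{-5}+3t^{-4}-2t^{-3}+2t^{-2}.
\]
The two candidates in \eqref{rho} are $3$ and $6$. Since $\alpha=-1$, we have $\rho(K)=3$. Also $\omega=2$, and $K$ is inadequate by work of Stoimenow (see \cite{stoimenow} and Section 1.3 of \cite{guts}). By Theorem \ref{rank theorem}, $K$ is not almost alternating. It is not alternating either, so its Turaev genus is at least two by (R5). The last assertion follows by combining this with the results of \cite{almost,GHY,DL18} recalled in the introduction.
\end{proof}

\begin{thebibliography}{FKP13}

\bibitem[Ada86]{adams86} C.~Adams, \textit{Augmented alternating link complements are hyperbolic}, Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112 (1986), 115--130.

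\bibitem[Ada17]{adams17} C.~Adams, \textit{Generalized augmented alternating links and hyperbolic volumes}, Algebr. Geom. Topol. 17 (2017). arXiv:1506.03026.

\bibitem[A+92]{almost} C.~Adams, J.~Brock, J.~Bugbee, T.~Comar, K.~Faigin, A.~Huston, A.~Joseph, and D.~Pesikoff, \textit{Almost alternating links}, Topology Appl. 46 (1992), 151--165.

\bibitem[DL06]{d-l} O.~Dasbach and X.-S.~Lin, \textit{On the head and the tail of the colored Jones polynomial}, Compos. Math. 142 (2006), 1332--1342.

\bibitem[DL18]{DL18} O.~Dasbach and A.~Lowrance, \textit{Invariants for Turaev genus one links}, Comm. Anal. Geom. 26 (2018). arXiv:1604.03501.

\bibitem[DL20]{DL20} O.~Dasbach and A.~Lowrance, \textit{Extremal Khovanov homology of Turaev genus one links}, Fund. Math. 250 (2020). arXiv:1812.11387.

\bibitem[FKP08]{FKP08} D.~Futer, E.~Kalfagianni, and J.~Purcell, \textit{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. 78 (2008), 429--464.

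\bibitem[FKP13]{guts} D.~Futer, E.~Kalfagianni, and J.~Purcell, \textit{Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Math. 2069, Springer, 2013.

\bibitem[GHY01]{GHY} H.~Goda, M.~Hirasawa, and R.~Yamamoto, \textit{Almost alternating diagrams and fibered links in $S^3$}, Proc. London Math. Soc. 83 (2001), 472--492.

\bibitem[Kim18]{kim} S.~Kim, \textit{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc. 146 (2018), 875--890.

\bibitem[LT88]{LT} W.~B.~R.~Lickorish and M.~Thistlethwaite, \textit{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. 63 (1988), 527--539.

\bibitem[LM]{knotinfo} C.~Livingston and A.~Moore, \textit{KnotInfo: Table of knot invariants}, knotinfo.org.

\bibitem[LS17]{LS} A.~Lowrance and D.~Spyropoulos, \textit{The Jones polynomial of an almost alternating link}, New York J. Math. 23 (2017). arXiv:1707.05443.

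\bibitem[SS22]{SS} R.~Sazdanovi\'c and D.~Scofield, \textit{Extremal Khovanov homology and the girth of a knot}, J. Knot Theory Ramifications 31 (2022).

\bibitem[Sto11]{stoimenow} A.~Stoimenow, \textit{Coefficients and non-triviality of the Jones polynomial}, J. Reine Angew. Math. 657 (2011), 1--55.

\bibitem[Thi88]{thistlethwaite} M.~Thistlethwaite, \textit{On the Kauffman polynomial of an adequate link}, Invent. Math. 93 (1988), 285--296.

\bibitem[Thu79]{thurston} W.~Thurston, \textit{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Tra04]{traczyk} P.~Traczyk, \textit{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. 184 (2004), 311--316.

\bibitem[Wil20]{will} D.~Will, \textit{Homological polynomial coefficients and the twist number of alternating surface links}, arXiv:2011.12274 (2020).

\end{thebibliography}

\end{document}
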